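\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[titletoc,title]{appendix}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\icap}{\operatorname{Cap}}
\newcommand{\Newt}{\mathrm{Newt}}
\newcommand{\im}{\operatorname{Im}}

\title{A Short Proof of the Interface-Shifted Minnaert Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Diao, Li and Sini on a bubble $D_\eps$ of size $\eps$ near an acoustic interface $\Gamma$. The bubble creates two resonances, which a weighted capacitance determines up to an error $O(\eps)$, uniformly in the position of the bubble. The limit of the normalized capacitance depends on $\Theta_\eps=\dist(D_\eps,\Gamma)/\eps$:
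\begin{enumerate}
\item For $\Theta_\eps\to+\infty$, it is the capacitance in a homogeneous medium.
\item For $\Theta_\eps\to\Theta_*\in(0,\infty)$, it is the capacitance at distance $\Theta_*$ from a plane interface.
\item For $\Theta_\eps\to0$, it is the capacitance in contact with that plane.
\end{enumerate}
The proof rests on one estimate: between sources and fields on the bubble, the background resolvent differs from the static Green operator by $O(\eps)$ in the energy norm. The bubble is then a rank-one perturbation of an invertible problem. No exterior boundary value problem, Dirichlet-to-Neumann map, compactness argument or Mosco convergence is used, and the hypothesis of a unique supporting point is removed.
\end{abstract}

\textbf{Keywords}: Minnaert resonances; transmission interface; background resolvent; rank-one perturbation; capacitance.

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its diameter, as Minnaert explained in 1933 \cite{Minnaert}. For a bubble of general shape, the square of the resonant frequency is proportional, at leading order, to capacitance divided by volume. In homogeneous or smooth backgrounds this law has been established by layer potentials and by resolvent methods; see \cite{AFGLZ,DGS,MPS,LS,MP}. The corresponding eigenvalue of a bounded cavity is studied in \cite{DLSZ}.

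Those arguments use that the background Green function is Newtonian, to leading order, on the scale of the bubble. This fails when the density jumps across a surface $\Gamma$ at distance $O(\eps)$ from the bubble $D_\eps=x_\eps+\eps B$. Diao, Li and Sini \cite[Theorem~2.2]{DLS} proved that the law survives in the form
\[
z_\eps^\pm=\pm\left(\frac{\bar k_b}{|B|}\,\frac{\icap^{\mathrm{phys}}(D_\eps)}{\eps}\right)^{1/2}+O(\eps),
\]
where the capacitance is computed in the two-phase medium and the error is uniform down to contact. They also found the limit of $\icap^{\mathrm{phys}}(D_\eps)/\eps$ for large, finite and vanishing scaled distance. Their paper surveys the related physical literature, and contains the only earlier proof of the theorem that we know of.

That proof follows the variational method of Feppon and Ammari \cite{FA}, also used in \cite{LSfp}, which replaces the exterior of the bubble by a Dirichlet-to-Neumann map. Most of the work goes into controlling this map. The exterior problem is truncated at a sphere, a G\aa rding inequality is derived from estimates on Hankel functions, and uniform solvability in the perforated ball follows by contradiction. A Schur complement is then formed, and its main entry is compared with its static value through pointwise bounds on the capacitary potential. The limits of the capacitance are obtained from the convergence of nearest points and Mosco's stability theorem.

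Our aim is to prove the full theorem without these steps. We restrict the resolvent of the medium \emph{without} the bubble to $H^1(D_\eps)$, normed by the least energy of an extension to $\R^3$. In this norm the static Green operator is an isometry, wherever the interface lies, and the squared norm of the constant $1$ is the capacitance. A cut-off identity shows that the restricted resolvent is within $O(\eps)$ of this isometry. From then on, every inverse is given by a Neumann series or by the formula for a rank-one perturbation. The limits of the capacitance follow from an exact identity and dominated convergence.

Several ingredients are borrowed. Isolating the mean value on the bubble as a finite-rank term goes back to \cite{FA}. Resolvent difference formulas are applied to acoustic resonances in \cite{MP}, with the free Laplacian as reference operator, and background Green functions are used in \cite{DGS,DLSZ}. The cut-off identity is a standard device of black-box scattering \cite{SZ,DZ}. That the potential of a small set is much smaller in $L^2$ than in energy is familiar in eigenvalue perturbation theory \cite{AFHL,FNO}; Lemma~\ref{le:small} extends the $L^2$ bound of \cite[Lemma~4.1]{DLS} from the capacitary potential to all potentials of sources on the bubble. The identity for the capacitances is of the type used by Alessandrini \cite{Al}. Our contribution is the operator estimate of Lemma~\ref{le:key} and its use in place of the exterior problem. No result of \cite{DLS} is assumed.

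Section~\ref{sec:setting} fixes the notation and states the theorem. Section~\ref{sec:char} reduces the resonance problem to a scalar equation, and Section~\ref{sec:proof} solves this equation and computes the limits. Appendix~\ref{app:real} recalls why the background has no nonzero real resonance.

\section{Setting and main result}\label{sec:setting}

\subsection{Geometric and material setting}

The model is that of \cite{DLS}. The sets $\Omega,B\subset\R^3$ are bounded connected $C^2$ domains with connected exteriors, and $0\in B$. We write $\Omega_+=\Omega$, $\Omega_-=\R^3\setminus\overline\Omega$ and $\Gamma=\partial\Omega$, and $\nu_\Gamma$ is the outer unit normal of $\Omega$. The bubble and its scaled distance to the interface are
\[
D_\eps=x_\eps+\eps B,\qquad \overline{D_\eps}\subset\Omega,\qquad \Theta_\eps=\frac{\dist(D_\eps,\Gamma)}{\eps}.
\]
The background density $\rho^0$ and bulk modulus $k^0$ equal positive constants $\rho_\pm$ and $k_\pm$ in $\Omega_\pm$. Given $\bar\rho_b,\bar k_b>0$, put
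\[
(\rho_\eps,k_\eps)=(\bar\rho_b\eps^2,\bar k_b\eps^2)\ \text{ in }D_\eps,
\qquad
(\rho_\eps,k_\eps)=(\rho^0,k^0)\ \text{ elsewhere}.
\]
We abbreviate $a=1/\rho^0$ and $b=1/k^0$, and denote the extreme values of $a$ by $a_{\min}$ and $a_{\max}$. Integrals without a domain are over $\R^3$.

\paragraph{Hamiltonians and resonances}
The operators
\[
H_\eps=-k_\eps\nabla\cdot\rho_\eps^{-1}\nabla,\qquad H_{\mathrm{bg}}=-k^0\nabla\cdot a\nabla,
\]
with form domain $H^1(\R^3)$, are nonnegative and self-adjoint in $L^2(\R^3)$ with the weights $1/k_\eps$ and $b$, respectively. Let $H$ be either of them, and let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $\overline\Omega$. By black-box theory (\cite{SZ}, \cite[Section~4.2]{DZ}), the family $\chi(H-z^2)^{-1}\chi$ of bounded operators on $L^2(\R^3)$ continues meromorphically from $\im z>0$ to $\C$, and its set of poles does not depend on $\chi$. These poles are the \emph{resonances} of $H$. We call a resonance \emph{simple} if it is a simple pole with residue of rank one. The complement in $\C$ of the resonances of $H_{\mathrm{bg}}$ is denoted by $\mathcal O$.

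\subsection{Physical and flat-interface capacitances}

Let $X=\{v\in L^6(\R^3):\nabla v\in L^2(\R^3)\}$. By the Sobolev inequality, this is a Hilbert space for the norm
\[
\|v\|_X^2=\int a|\nabla v|^2 .
\]
For a bounded Lipschitz domain $E$ and a measurable coefficient $c$ lying between two positive constants, define
\[
\icap(E;c)=\min\Big\{\int c|\nabla v|^2:\ v\in X,\ v=1\text{ a.e. in }E\Big\}.
\]
The minimizer is unique and real, and $E$ does not contribute to the integral. The Newtonian, physical and normalized capacitances are
\[
\icap_{\Newt}(B)=\icap(B;1),\qquad
\icap^{\mathrm{phys}}(D_\eps)=\icap(D_\eps;a),\qquad
\mathfrak C_\eps=\frac{\icap^{\mathrm{phys}}(D_\eps)}{\eps}.
\]
With $\widehat a_\eps(y)=a(x_\eps+\eps y)$, a change of variables gives
\begin{equation}\label{eq:scale}
\mathfrak C_\eps=\icap(B;\widehat a_\eps),\qquad
a_{\min}\icap_{\Newt}(B)\le\mathfrak C_\eps\le a_{\max}\icap_{\Newt}(B).
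\end{equation}
For a unit vector $\nu$ and $\Theta\in[0,\infty)$, let $\ell_B(\nu)=\max_{y\in\overline B}\nu\cdot y$ and
\[
\icap^{\mathrm{flat}}_{\Theta,\nu}(B)=\icap(B;a^{\mathrm{flat}}_{\Theta,\nu}),\qquad
a^{\mathrm{flat}}_{\Theta,\nu}(y)=
\begin{cases}
\rho_+^{-1},&\nu\cdot y<\ell_B(\nu)+\Theta,\\
\rho_-^{-1},&\nu\cdot y>\ell_B(\nu)+\Theta.
\end{cases}
\]

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Set $\omega_\eps=(\bar k_b\mathfrak C_\eps/|B|)^{1/2}$. There are $\eps_0,C>0$, depending only on $\Omega$, $B$ and the material constants, such that for $\eps<\eps_0$ the operator $H_\eps$ has two simple resonances $z_\eps^\pm$ with
\begin{equation}\label{eq:main}
|z_\eps^\pm\mp\omega_\eps|\le C\eps .
\end{equation}
For every compact $K\subset\mathcal O$ there is $\eps_K>0$, independent of $x_\eps$, such that for $\eps<\eps_K$ no other resonance of $H_\eps$ lies in $K$.

Moreover, the following limits hold as $\eps\to0$. In {\rm(b)} and {\rm(c)} we assume that $x_\eps\to p_*\in\Gamma$, and write $\nu_*=\nu_\Gamma(p_*)$.
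\begin{enumerate}[\rm(a)]
\item If $\Theta_\eps\to+\infty$, then $\mathfrak C_\eps\to\rho_+^{-1}\icap_{\Newt}(B)$.
\item If $\Theta_\eps\to\Theta_*\in(0,\infty)$, then $\mathfrak C_\eps\to\icap^{\mathrm{flat}}_{\Theta_*,\nu_*}(B)$.
\item If $\Theta_\eps\to0$, then $\mathfrak C_\eps\to\icap^{\mathrm{flat}}_{0,\nu_*}(B)$.
\end{enumerate}
In each case $z_\eps^\pm\to\pm(\bar k_b\mathfrak C_*/|B|)^{1/2}$, where $\mathfrak C_*$ is the limit of $\mathfrak C_\eps$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.2]{DLS}, together with the existence and simplicity asserted in its proof. There, the whole statement is made under one of the regimes {\rm(a)--(c)}, and in {\rm(b)} and {\rm(c)} the function $y\mapsto\nu_*\cdot y$ is required to have a unique maximum point on $\overline B$. Neither restriction is needed here.
\end{remark}

\section{Characterization of the Minnaert resonances}\label{sec:char}

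We estimate the background resolvent on the bubble in Section~\ref{sec:bg}, and insert the contrast in Section~\ref{sec:id}. Write $D=D_\eps$ and fix an open ball $Q\supset\overline\Omega$; elements of $L^2(Q)$ are extended by zero. Function spaces are complex, and all duality pairings are \emph{bilinear}. Constants, and smallness thresholds for $\eps$, never depend on $\eps$ or $x_\eps$.

\subsection{The background resolvent on the bubble}\label{sec:bg}

The operator $L=-\nabla\cdot a\nabla$ is an isometric isomorphism from $X$ to $X'$. Let $G=L^{-1}$. For $\im z>0$, the Lax--Milgram lemma provides the inverses
\[
R(z)=(L-z^2b)^{-1},\qquad
R_\eps(z)=(-\nabla\cdot\rho_\eps^{-1}\nabla-z^2k_\eps^{-1})^{-1},
\]
from $H^{-1}(\R^3)$ to $H^1(\R^3)$. Like $G$, they are symmetric for the bilinear pairing. On $L^2(\R^3)$ they equal $(H_{\mathrm{bg}}-z^2)^{-1}k^0$ and $(H_\eps-z^2)^{-1}k_\eps$. Hence, as operators on $L^2(Q)$, the family $R(z)$ continues holomorphically to $\mathcal O$, and the poles of the continuation of $R_\eps(z)$ are the resonances of $H_\eps$.

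Let $Y=H^1(D)$ and $Jv=v|_D$. We regard $f\in Y'$ as the source $v\mapsto\langle f,Jv\rangle$ on $\R^3$, so that $Gf$ and $R(z)f$ make sense. Each $\varphi\in Y$ has a unique extension $\widetilde\varphi\in X$ of least norm, namely the one orthogonal to all $v\in X$ with $Jv=0$. Define an equivalent norm on $Y$, and an operator $N:Y\to Y'$, by
\[
\|\varphi\|_Y=\|\widetilde\varphi\|_X,\qquad
\langle N\varphi,\psi\rangle=\int a\nabla\widetilde\varphi\cdot\nabla\widetilde\psi .
\]
By the Riesz theorem, $N$ is an isometric isomorphism. The orthogonality gives $\int a\nabla\widetilde\varphi\cdot\nabla v=\langle N\varphi,Jv\rangle$ for all $v\in X$, that is, $\widetilde\varphi=GN\varphi$. From this and the definition of the capacitance,
\begin{equation}\label{eq:static}
JG=N^{-1}\ \text{ on }Y',\qquad \|1\|_Y^2=\icap^{\mathrm{phys}}(D).
\end{equation}

The only regularity result we need across $\Gamma$ is the local boundedness of weak solutions, valid for bounded measurable uniformly elliptic coefficients \cite[Theorem~8.17]{GT}. If $w$ is a real $H^1$ solution of $Lw=h$ in a ball $B_2(x)\subset\R^3$ of radius $2$, and $h\in L^2$, then
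\begin{equation}\label{eq:DG}
\|w\|_{L^\infty(B_1(x))}\le C\big(\|w\|_{L^2(B_2(x))}+\|h\|_{L^2(B_2(x))}\big),
\qquad C=C(a_{\min},a_{\max}).
\end{equation}

\begin{lemma}\label{le:small}
For every $f\in Y'$ we have $\|Gf\|_{L^2(Q)}\le C\eps^{1/2}\|f\|_{Y'}$.
\end{lemma}

\begin{proof}
We argue by duality. Let $h\in L^2(Q)$ be real with norm at most $1$, and let $w=Gh$. The Sobolev inequality gives $\|w\|_{L^6}\le C$, so $\|w\|_{L^\infty(\R^3)}\le C$ by \eqref{eq:DG}. Fix a real $\eta_0\in C_c^\infty(\R^3)$ equal to $1$ on $B$, and put $\eta(x)=\eta_0((x-x_\eps)/\eps)$. Then $\eta w$ extends $Jw$. Testing $Lw=h$ with $\eta^2w$, we get
\[
\|Jw\|_Y^2\le\|\eta w\|_X^2=\int a\,w^2|\nabla\eta|^2+\int\eta^2wh\le C\eps+C\eps^{3/2}.
\]
Since $G$ is symmetric, $|\int h\,Gf|=|\langle f,Jw\rangle|\le C\eps^{1/2}\|f\|_{Y'}$. This bounds the real and imaginary parts of $Gf$ in $L^2(Q)$.
\end{proof}

The next lemma gains the factor $\eps^{1/2}$ twice, once from the source and once from the restriction to $D$.

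\begin{lemma}\label{le:key}
The three families
\[
R(z):Y'\to L^2(Q),\qquad JR(z):L^2(Q)\to Y,\qquad r(z):=JR(z):Y'\to Y
\]
continue holomorphically from $\im z>0$ to $\mathcal O$. For every compact $K\subset\mathcal O$,
\begin{equation}\label{eq:key}
\|r(z)-N^{-1}\|_{Y'\to Y}\le C_K\,\eps,\qquad z\in K.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(Q)$ equal to $1$ near $\overline\Omega$. For $f\in Y'$, let $U=Gf$ and
\[
M(z)f=z^2b\chi U+\rho_-^{-1}(2\nabla\chi\cdot\nabla U+U\Delta\chi).
\]
The function $U$ is harmonic in $Q\setminus\overline\Omega$, and $\nabla\chi$ has compact support in this set. The interior gradient estimate for harmonic functions and Lemma~\ref{le:small} therefore give
\[
\|M(z)f\|_{L^2(Q)}\le C_K\|U\|_{L^2(Q)}\le C_K\eps^{1/2}\|f\|_{Y'},\qquad z\in K.
\]
By the product rule, $(L-z^2b)(\chi U)=f-M(z)f$. Hence, for $\im z>0$,
\begin{equation}\label{eq:cutoff}
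R(z)f=\chi Gf+R(z)M(z)f .
\end{equation}
On the right, $R(z)$ acts only on $L^2(Q)$, and $M(z)$ is a polynomial in $z$. So the first family continues to $\mathcal O$, with norm at most $C_K\eps^{1/2}$ on $K$. By symmetry, the second family is the transpose of the first, so it continues with the same bound. Finally, applying $J$ to \eqref{eq:cutoff} and using \eqref{eq:static}, we obtain
\[
r(z)=N^{-1}+\big(JR(z)\big)M(z).
\]
Both factors in the last term are holomorphic on $\mathcal O$ and have norm at most $C_K\eps^{1/2}$ on $K$.
\end{proof}

\subsection{Identification of the Minnaert resonances}\label{sec:id}

Fix a bounded connected open set $\mathcal U$ that meets the upper half-plane and satisfies $\overline{\mathcal U}\subset\mathcal O$. In this subsection $z\in\mathcal U$, $\eps$ is small, and constants may depend on $\mathcal U$. Since $N$ is an isometric isomorphism, \eqref{eq:key} and a Neumann series show that $r(z)$ is invertible, with
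\begin{equation}\label{eq:rinv}
\|r(z)^{-1}-N\|_{Y\to Y'}\le C\eps .
\end{equation}
Inserting the bubble adds $V(z)J$ to $L-z^2b$, where $V(z):Y\to Y'$ is given by
\[
\langle V(z)\varphi,\psi\rangle=\alpha\int_D\nabla\varphi\cdot\nabla\psi-z^2\beta\int_D\varphi\psi,
\qquad
\alpha=\frac1{\bar\rho_b\eps^2}-\frac1{\rho_+},\quad
\beta=\frac1{\bar k_b\eps^2}-\frac1{k_+}.
\]
Thus, for $\im z>0$ and $h\in L^2(Q)$, the field $u=R_\eps(z)h$ satisfies
\begin{equation}\label{eq:LS}
u=R(z)h-R(z)V(z)Ju .
\end{equation}
Applying $r(z)^{-1}J$ gives an equation on the bubble:
\begin{equation}\label{eq:T}
T(z)Ju=r(z)^{-1}JR(z)h,\qquad T(z):=r(z)^{-1}+V(z).
\end{equation}
Let $\mm\in Y'$ be the mean value, $\mm(\varphi)=|D|^{-1}\int_D\varphi$, and let $\mu=\beta|D|$. We split off a rank-one term, defining $T_0(z)$ by
\begin{equation}\label{eq:T0}
T(z)\varphi=T_0(z)\varphi-\mu z^2\,\mm(\varphi)\,\mm .
\end{equation}

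\begin{lemma}\label{le:T0}
The operator $T_0(z):Y\to Y'$ is invertible, and uniformly on $\mathcal U$,
\[
g(z):=\mm\big(T_0(z)^{-1}\mm\big)=\frac{1+O(\eps)}{\icap^{\mathrm{phys}}(D)}.
\]
\end{lemma}

\begin{proof}
Let $A=N+V(0)$. Equip $Y$ with the static energy norm of the medium with the bubble,
\[
\|\varphi\|_A^2=\langle A\varphi,\overline\varphi\rangle=\|\varphi\|_Y^2+\alpha\|\nabla\varphi\|_{L^2(D)}^2,
\]
and $Y'$ with the dual norm $\|\cdot\|_{A'}$. For these norms $A$ is an isometric isomorphism. Write $\varphi^\circ=\varphi-\mm(\varphi)$. Rescaling the Poincar\'e inequality on $B$ and a bounded extension operator $H^1(B)\to H^1(\R^3)$, we find
\begin{equation}\label{eq:P}
\eps^{-1}\|\varphi^\circ\|_{L^2(D)}+\|\varphi^\circ\|_Y\le C\|\nabla\varphi\|_{L^2(D)}\le C\eps\|\varphi\|_A .
\end{equation}
Since $\int_D\varphi\psi=|D|\,\mm(\varphi)\mm(\psi)+\int_D\varphi^\circ\psi^\circ$, we have
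\[
\big\langle(T_0(z)-A)\varphi,\psi\big\rangle
=\big\langle(r(z)^{-1}-N)\varphi,\psi\big\rangle-z^2\beta\int_D\varphi^\circ\psi^\circ .
\]
By \eqref{eq:rinv}, \eqref{eq:P} and $\beta=O(\eps^{-2})$, this is at most $C\eps\|\varphi\|_A\|\psi\|_A$ in modulus. A Neumann series shows that $T_0(z)$ is invertible and that $\|T_0(z)^{-1}-A^{-1}\|\le C\eps$ in these norms. The function $A^{-1}\mm$ is real, so $\mm(A^{-1}\mm)=\|\mm\|_{A'}^2$. Therefore
\[
g(z)=(1+O(\eps))\,\|\mm\|_{A'}^2 .
\]
To compute this norm, note that $\mm(1)=1$ and $\|1\|_A=\|1\|_Y$, while \eqref{eq:P} gives
\[
|\mm(\varphi)|\,\|1\|_Y=\|\varphi-\varphi^\circ\|_Y\le(1+C\eps)\|\varphi\|_A .
\]
Hence $1\le\|\mm\|_{A'}\|1\|_Y\le1+C\eps$, and \eqref{eq:static} finishes the proof.
\end{proof}

\begin{proposition}\label{pr:scalar}
The function $F_\eps(z)=(\mu g(z))^{-1}-z^2$ is holomorphic on $\mathcal U$, and
\begin{equation}\label{eq:F}
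|F_\eps(z)-(\omega_\eps^2-z^2)|\le C_{\mathcal U}\,\eps,\qquad z\in\mathcal U .
\end{equation}
Its zeros are exactly the resonances of $H_\eps$ in $\mathcal U$, and a simple zero is a simple resonance.
\end{proposition}

\begin{proof}
We have $\mu=\eps|B|\bar k_b^{-1}(1+O(\eps^2))$. By Lemma~\ref{le:T0}, $g$ is holomorphic and does not vanish, and $(\mu g)^{-1}=\omega_\eps^2(1+O(\eps))$. As $\omega_\eps$ is bounded by \eqref{eq:scale}, this proves \eqref{eq:F}. In particular, $F_\eps\not\equiv0$ for small $\eps$.

We drop $z$ from the notation. By \eqref{eq:T0}, the equation $T\varphi=f$ reads $\varphi=T_0^{-1}f+\mu z^2\mm(\varphi)T_0^{-1}\mm$. Taking means gives $\mu gF_\eps\,\mm(\varphi)=\mm(T_0^{-1}f)$. So $T$ is invertible wherever $F_\eps\ne0$, and
\begin{equation}\label{eq:SM}
T^{-1}f=T_0^{-1}f+\frac{z^2\,\mm(T_0^{-1}f)}{gF_\eps}\,T_0^{-1}\mm,
\qquad
\mm(T^{-1}\mm)=\frac1{\mu F_\eps}.
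\end{equation}
At such points with $\im z>0$, equations \eqref{eq:LS} and \eqref{eq:T} yield
\begin{equation}\label{eq:res}
R_\eps=R-R\,V\,T^{-1}r^{-1}JR\qquad\text{on }L^2(Q).
\end{equation}
The function $h_0=|D|^{-1}\one_D$ is the source $\mm$. For $h=h_0$ the right side of \eqref{eq:T} is therefore $\mm$, and
\begin{equation}\label{eq:pole}
\int h_0\,R_\eps h_0=\mm(T^{-1}\mm)=\frac1{\mu F_\eps}.
\end{equation}
By Lemma~\ref{le:key} and the connectedness of $\mathcal U$, both \eqref{eq:res} and \eqref{eq:pole} hold on all of $\mathcal U$ as identities between meromorphic functions. By \eqref{eq:SM} and \eqref{eq:res}, $R_\eps$ is a holomorphic family plus $1/F_\eps$ times a holomorphic family of rank at most one. By \eqref{eq:pole}, every zero of $F_\eps$ is a pole of $R_\eps$. These two facts give the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

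Two short lemmas give the limits of the capacitance.

\begin{lemma}\label{le:cont}
Let $c_\eps,c:\R^3\to[a_{\min},a_{\max}]$ be measurable, with $c_\eps\to c$ almost everywhere. Then $\icap(B;c_\eps)\to\icap(B;c)$.
\end{lemma}

\begin{proof}
Let $v_\eps$ and $v$ be the minimizers. Their difference vanishes on $B$, so it is a test function for both Euler--Lagrange equations. This gives $\icap(B;c_\eps)=\int c_\eps\nabla v_\eps\cdot\nabla v$ and $\icap(B;c)=\int c\,\nabla v_\eps\cdot\nabla v$. Subtracting,
\[
|\icap(B;c_\eps)-\icap(B;c)|\le\|\nabla v_\eps\|_{L^2}\,\|(c_\eps-c)\nabla v\|_{L^2}.
\]
The first factor is bounded, because $a_{\min}\|\nabla v_\eps\|_{L^2}^2\le a_{\max}\icap_{\Newt}(B)$. The second tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{le:blow}
In case {\rm(a)} of Theorem~\ref{th:main}, $\widehat a_\eps\to\rho_+^{-1}$ pointwise. In cases {\rm(b)} and {\rm(c)}, $\widehat a_\eps\to a^{\mathrm{flat}}_{\Theta_*,\nu_*}$ almost everywhere, where $\Theta_*=\lim\Theta_\eps$.
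\end{lemma}

\begin{proof}
Let $s$ be the signed distance to $\Gamma$, positive in $\Omega$. It is $1$-Lipschitz, and it is $C^1$ near $\Gamma$ with $\nabla s=-\nu_\Gamma$ on $\Gamma$ \cite[Lemma~14.16]{GT}. Put $\sigma_\eps(y)=s(x_\eps+\eps y)/\eps$. Then $\widehat a_\eps=\rho_\pm^{-1}$ where $\pm\sigma_\eps>0$, and $\min_{\overline B}\sigma_\eps=\Theta_\eps$.

In case (a), $\sigma_\eps(y)\ge\sigma_\eps(0)-|y|\ge\Theta_\eps-|y|\to+\infty$. In the other two cases,
\[
\sigma_\eps(y)-\sigma_\eps(0)=\int_0^1\nabla s(x_\eps+t\eps y)\cdot y\,\mathrm dt\longrightarrow-\nu_*\cdot y
\]
locally uniformly in $y$. Taking the minimum over $\overline B$ gives $\Theta_\eps-\sigma_\eps(0)\to-\ell_B(\nu_*)$. Hence $\sigma_\eps(y)\to\ell_B(\nu_*)+\Theta_*-\nu_*\cdot y$, which proves the claim off a plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:scale}, $\omega_\eps$ lies in a fixed interval $I=[\omega_{\min},\omega_{\max}]\subset(0,\infty)$. By Lemma~\ref{le:real}, $\pm I\subset\mathcal O$. Given a compact $K\subset\mathcal O$, choose $\mathcal U$ as in Section~\ref{sec:id} containing $K\cup I\cup(-I)$. Since $\C\setminus\mathcal O$ is closed and discrete, a large disc with finitely many small closed discs removed will do.

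Let $C=2C_{\mathcal U}/\omega_{\min}$. For small $\eps$, the open discs of radius $C\eps$ about $\pm\omega_\eps$ have disjoint closures contained in $\mathcal U$. For every $z$, one of the numbers $|z\pm\omega_\eps|$ is at least $\omega_{\min}$. So at each $z\in\mathcal U$ outside the two open discs, \eqref{eq:F} gives
\[
|\omega_\eps^2-z^2|\ge\omega_{\min}C\eps=2C_{\mathcal U}\,\eps>|F_\eps(z)-(\omega_\eps^2-z^2)| .
\]
Thus $F_\eps$ has no zero there, and by Rouch\'e's theorem it has exactly one zero, a simple one, in each disc. By Proposition~\ref{pr:scalar}, $H_\eps$ has exactly two resonances in $\mathcal U$. They are simple and satisfy \eqref{eq:main}.

Taking $K=\emptyset$ defines $\eps_0$, $C$ and $z_\eps^\pm$. For any other $K$, the corresponding set $\mathcal U$ contains $z_\eps^\pm$ once $\eps$ is small. It then contains no further resonance, and neither does $K$.

Statements (a)--(c) follow from \eqref{eq:scale} and Lemmas~\ref{le:cont} and~\ref{le:blow}. The limits of $z_\eps^\pm$ then follow from \eqref{eq:main}.
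\end{proof}

\begin{appendices}

\section{Absence of real background resonances}\label{app:real}

The following fact is classical; see also \cite{MP}. We derive it from Rellich's theorem \cite{Re}: if $\lambda>0$, a square-integrable solution of $\Delta u+\lambda u=0$ in the exterior of a ball vanishes identically.

\begin{lemma}\label{le:real}
We have $\R\setminus\{0\}\subset\mathcal O$.
\end{lemma}

\begin{proof}
Let $z_0\in\R\setminus\{0\}$, and suppose that $u\in H^1(\R^3)$ solves $Lu=z_0^2bu$. By Rellich's theorem, $u$ vanishes outside a ball. It is real analytic in the connected set $\Omega_-$, so it vanishes there. In the weak equation we may thus replace $a$ and $b$ everywhere by $\rho_+^{-1}$ and $k_+^{-1}$, and the Fourier transform gives $u=0$. So $z_0^2$ is not an eigenvalue of $H_{\mathrm{bg}}$. By the spectral theorem, $t\,(H_{\mathrm{bg}}-(z_0+it)^2)^{-1}\to0$ strongly as $t\downarrow0$. This excludes a pole of the cut-off resolvent at $z_0$.
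\end{proof}

\end{appendices}

\end{document}
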